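\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bid}{\underline{S}}
\newcommand{\ask}{\overline{S}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cone}{cone}

\title{A Short Proof of the Fundamental Theorem of Asset Pricing\\ under Transaction Costs and Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bayraktar and Zhang: in a discrete time market with one stock and a bid-ask spread, quasi-sure no-arbitrage holds if and only if every model is dominated by a suitable consistent price system. We construct the price system by an explicit formula. No-arbitrage is applied once for each date, to a strategy that buys one share and sells one share. We also shorten the proof of the corresponding result for several assets under efficient friction.
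\end{abstract}

\section{Introduction}

The Fundamental Theorem of Asset Pricing (FTAP) says that a market without arbitrage carries a linear pricing rule. In discrete time, without friction and under one probability measure, this is the theorem of Dalang, Morton and Willinger \cite{DMW}, and the pricing rule is an equivalent martingale measure. Under proportional transaction costs it is a consistent price system (CPS), that is, a measure together with a martingale that stays between the bid and ask prices. Kabanov and Stricker \cite{KS} treated finite probability spaces. On general spaces, plain no-arbitrage is too weak when there are many assets, and Kabanov, R\'asonyi and Stricker \cite{KRS} and Schachermayer \cite{Sch} use stronger conditions. Grigoriev \cite{Gri} proved that it does suffice for a single stock.

Under model uncertainty the reference measure gives way to a family $\cP$ that need not be dominated. Bouchard and Nutz \cite{BN15} proved the frictionless FTAP in this setting. Bayraktar and Zhang \cite{BZ} extended it to one stock with an arbitrary spread, which may vanish at some dates and in some scenarios. Their result is Theorem~\ref{thm:main} below, and we know of no other proof in this generality. Related work assumes stronger forms of no-arbitrage \cite{BN16,BDT,BB}, takes place in a pointwise framework \cite{BS}, or concerns finitely many states \cite{Zha}.

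In this paper we give a short proof of Theorem~\ref{thm:main} under its original hypotheses. Like \cite{BZ}, we first shrink the spread to an interval $[X_t,Y_t]$, where $X_t$ is the best selling price and $Y_t$ the best buying price that can be guaranteed by trading at time $t$ or later. For a single measure this backward recursion is found in Rokhlin \cite{Rok} and Sass and Smaga \cite{SS}; see also K\"uhn \cite{Kuh}. The difficulty lies at the endpoints of $[X_t,Y_t]$. Suppose that the spread is $[1,2]$ today and that tomorrow's price is $1$ or $3$, each with positive probability. Then $X_0=1$, but no CPS with full support starts there. Yet endpoints cannot always be avoided: if today's price is $1$ and tomorrow's spread is $[1,2]$, every CPS ends at the bid price. We deal with this in two steps.

\emph{One round trip}: on $\{X_t\ge Y_t\}$, buy one share and sell one share at the stopping times that realize the two guarantees. By no-arbitrage, both guarantees are met exactly.

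\emph{Move or stand still}: if the next spread can reach both below and above the current price, take the next price to be an explicit strict convex combination of $X_{t+1}$ and $Y_{t+1}$. Otherwise leave the price unchanged.

The second step produces the martingale property by construction. The first shows, path by path, that the process touches an endpoint only when the corresponding guarantee is met exactly, and this keeps it inside the spread.

Besides the recursion, we owe to \cite{BZ} the ideas of avoiding the endpoints whenever possible and of tilting the measure separately for the bid and the ask. The use of analytic sets comes from \cite{BN15}. What changes is the rest of the argument. In \cite{BZ}, no-arbitrage is transferred to the modified market through a chain of intermediate markets. A second induction then carries a weight process and two alternating sequences of stopping times, splits each extension into four cases, and appeals to no-arbitrage again for strategies timed by the CPS under construction. Our round trips depend on the market alone, and they replace all of this with Lemma~\ref{lem:trip} and the invariant \eqref{eq:inv}. Moreover, \cite{BZ} selects triples of measures that depend on the current price, which calls for jointly measurable Radon--Nikodym derivatives and for Borel modifications at each step. Our explicit formula needs neither, and we select only from countably many analytic sets that are fixed in advance. Apart from elementary probability, the proof uses only the textbook facts in Lemma~\ref{lem:facts}. In particular, it uses no earlier version of the FTAP.

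Section~\ref{sec:model} describes the market and states the theorem. Section~\ref{sec:one} gives the one-period formula, and Section~\ref{sec:multi} proves the theorem. Section~\ref{sec:d}, on which nothing else depends, treats the multi-asset theorem of \cite{BZ}. Standard tools are stated in the Appendix.

\section{The Financial Market Model and Main Result}\label{sec:model}

The setting is that of \cite{BN15,BZ}. Fix a horizon $T\in\mathbb{N}$ and a Polish space $\Omega_1$. Put $\Omega_t:=\Omega_1^t$, where $\Omega_0$ is a single point, and $\Omega:=\Omega_T$. Let $\cF_t$ be the $\sigma$-algebra of universally measurable subsets of $\Omega_t$. Sets and functions on $\Omega_t$ are also regarded as sets and functions on $\Omega$. For $B\subseteq\Omega_{t+1}=\Omega_t\times\Omega_1$, we write $B_\omega$ for the section at $\omega\in\Omega_t$.

For $t<T$ and $\omega\in\Omega_t$, let $\cP_t(\omega)$ be a nonempty convex subset of the space $\mathfrak{P}(\Omega_1)$ of Borel probability measures on $\Omega_1$, and assume that the graph of $\cP_t$ is analytic. A \emph{selector} of $\cP_t$ is a universally measurable map $P_t:\Omega_t\to\mathfrak{P}(\Omega_1)$ with $P_t(\omega)\in\cP_t(\omega)$ for all $\omega$. Selectors exist by Lemma~\ref{lem:facts}(c). The set of models is
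\[
\cP:=\{P_0\otimes\cdots\otimes P_{T-1}: P_t\text{ is a selector of }\cP_t\text{ for each }t\}.
\]
A set is \emph{polar} if it is null for every $P\in\cP$, and \emph{quasi-surely} (q.s.) means outside a polar set. We write $Q\lll\cP$ if $Q\ll P$ for some $P\in\cP$.

The money market account pays no interest. The stock has bid and ask prices $\bid_t,\ask_t:\Omega_t\to\RR$ with $0<\bid_t\le\ask_t$. We assume that $\bid_t$ is lower semi-analytic (l.s.a.) and $\ask_t$ is upper semi-analytic (u.s.a.). This means that $\{\bid_t<c\}$ and $\{\ask_t>c\}$ are analytic for every real $c$. A process $\phi=(\phi^0,\phi^1)$ of holdings in cash and stock is \emph{self-financing} if $\phi_0=0$ and, for $t=0,\dots,T$, the trade $\Delta\phi_{t+1}:=\phi_{t+1}-\phi_t$ is $\cF_t$-measurable and satisfies
\begin{equation}\label{eq:sf}
\Delta\phi^0_{t+1}\le-(\Delta\phi^1_{t+1})^+\ask_t+(\Delta\phi^1_{t+1})^-\bid_t .
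\end{equation}

\begin{definition}
NA$(\cP)$ holds if every self-financing $\phi$ with $\phi_{T+1}\ge0$ q.s.\ (in both components) satisfies $\phi_{T+1}=0$ q.s.
\end{definition}

\begin{definition}
A CPS is a pair $(Q,\tS)$, where $Q$ is a probability measure on $\Omega$ and $\tS$ is a $Q$-martingale for $(\cF_t)$ with $\bid_t\le\tS_t\le\ask_t$ $Q$-a.s.\ for all $t$.
\end{definition}

\begin{theorem}[Bayraktar and Zhang \cite{BZ}]\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(i)] NA$(\cP)$ holds.
\item[(ii)] For every $P\in\cP$ there is a CPS $(Q,\tS)$ with $P\ll Q\lll\cP$.
\end{itemize}
\end{theorem}

\begin{remark}
The measure $Q$ that we construct is equivalent to a member of $\cP$. By Lemma~\ref{lem:transform}, that member is arbitrage-free in the classical sense. Hence NA$(\cP)$ holds if and only if every model in $\cP$ is dominated by an arbitrage-free model in $\cP$. The frictionless analogue is due to Blanchard and Carassus \cite{BC}.
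\end{remark}

\section{The One-Period Case}\label{sec:one}

Fix a probability measure $R$ with expectation $E$. For a real random variable $\xi$ with $R(\xi>0)>0$, define
\begin{equation}\label{eq:w}
w(\xi):=\frac{1}{1+|\xi|}\left(1+\frac{1-E[h]}{E[h^+]}\,1_{\{\xi>0\}}\right),\qquad\text{where } h:=\frac{\xi}{1+|\xi|}.
\end{equation}

\begin{lemma}\label{lem:one}
Let $s\in\RR$, and let $X,Y$ be real random variables with $R(X<s)>0$ and $R(Y>s)>0$. Then $p:=w(s-X)$ and $q:=w(Y-s)$ are strictly positive and bounded, and
\begin{equation}\label{eq:DS}
D:=\frac{p+q}{E[p+q]},\qquad S:=\frac{pX+qY}{p+q}
\end{equation}
satisfy $D>0$, $E[D]=1$ and $E[DS]=s$.
\end{lemma}

\begin{proof}
In \eqref{eq:w} we have $|h|<1$ and $E[h^+]>0$, so $w(\xi)$ is strictly positive and bounded. Also
\[
w(\xi)\,\xi=h+\frac{1-E[h]}{E[h^+]}\,h^+
\]
is bounded and has mean $1$. Therefore $(p+q)(S-s)=q(Y-s)-p(s-X)$ has mean $1-1=0$.
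\end{proof}

\section{The Multi-period Case}\label{sec:multi}

For $t<T$ and an analytic set $B\subseteq\Omega_{t+1}$, let
\[
\pos B:=\{\omega\in\Omega_t: R(B_\omega)>0\text{ for some }R\in\cP_t(\omega)\}
\]
be the set of histories after which $B$ is possible. The next lemma contains all the measurable selection that we need.

\begin{lemma}\label{lem:pos}
The set $\pos B$ is analytic, and $B\setminus\pos B$ is polar. There is a selector $R^B$ of $\cP_t$ such that $R^B(\omega;B_\omega)>0$ for all $\omega\in\pos B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facts}(a,b), the set $\{(\omega,R):R\in\cP_t(\omega),\ R(B_\omega)>0\}$ is analytic, and so is its projection $\pos B$. Lemma~\ref{lem:facts}(c) gives $R^B$ on $\pos B$; elsewhere we use an arbitrary selector. Finally, every selector $P_t$ satisfies $P_t(\omega;B_\omega)=0$ for $\omega\notin\pos B$. Integrating over $\omega$ shows that $B\setminus\pos B$ is null for every $P\in\cP$.
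\end{proof}

Starting from $x_T:=-\infty$ and $y_T:=+\infty$, define backward in time
\[
X_t:=\bid_t\vee x_t,\qquad Y_t:=\ask_t\wedge y_t,
\]
where, for $t<T$,
\[
x_t(\omega):=\inf\bigl\{a\in\QQ:\omega\in\pos\{X_{t+1}<a\}\bigr\},\qquad
y_t(\omega):=\sup\bigl\{b\in\QQ:\omega\in\pos\{Y_{t+1}>b\}\bigr\}.
\]
This recursion is well defined. Indeed, if $X_{t+1}$ is real-valued and l.s.a., then $x_t<\infty$, and
\[
\{X_t<c\}=\{\bid_t<c\}\cap\bigcup_{a\in\QQ,\ a<c}\pos\{X_{t+1}<a\}
\]
is analytic. Thus $X_t$ is real-valued and l.s.a. In the same way $Y_t$ is real-valued and u.s.a. A path with $X_{t+1}<x_t$ belongs to the polar set $\{X_{t+1}<a\}\setminus\pos\{X_{t+1}<a\}$ for any rational $a$ between these two numbers. Together with the symmetric statement, this gives
\begin{equation}\label{eq:step}
x_t\le X_{t+1}\quad\text{and}\quad Y_{t+1}\le y_t\qquad\text{q.s.}
\end{equation}

The prices $X_t$ and $Y_t$ are guaranteed by trading at the stopping times
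\[
\tau_t:=\min\{u\ge t:X_u>x_u\},\qquad \sigma_t:=\min\{u\ge t:Y_u<y_u\},
\]
both of which are at most $T$. Indeed, $X_u=x_u\le X_{u+1}$ q.s.\ for $t\le u<\tau_t$, and $X_{\tau_t}=\bid_{\tau_t}$. The same reasoning applies to $Y$, so
\begin{equation}\label{eq:guar}
X_t\le\bid_{\tau_t}\quad\text{and}\quad\ask_{\sigma_t}\le Y_t\qquad\text{q.s.}
\end{equation}

No-arbitrage enters the proof only through the following lemma.

\begin{lemma}\label{lem:trip}
Assume NA$(\cP)$. Then for every $t$ we have $X_t\le Y_t$ q.s., and
\[
\ask_{\sigma_t}=Y_t=X_t=\bid_{\tau_t}\qquad\text{q.s.\ on }\{X_t=Y_t\}.
\]
\end{lemma}

\begin{proof}
On $A:=\{X_t\ge Y_t\}\in\cF_t$, buy one share at time $\sigma_t$ and sell one share at time $\tau_t$, in whichever order these times occur. That is, let $\phi_0:=0$ and
\[
\Delta\phi_{u+1}:=1_{A\cap\{\sigma_t=u\}}\,(-\ask_u,1)+1_{A\cap\{\tau_t=u\}}\,(\bid_u,-1),\qquad u=0,\dots,T.
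\]
This process is self-financing; when $\sigma_t=\tau_t=u$, condition \eqref{eq:sf} reads $\bid_u-\ask_u\le0$. Its terminal position is $\bigl(1_A(\bid_{\tau_t}-\ask_{\sigma_t}),0\bigr)$. By \eqref{eq:guar},
\[
\ask_{\sigma_t}\le Y_t\le X_t\le\bid_{\tau_t}\qquad\text{q.s.\ on }A .
\]
Hence NA$(\cP)$ forces equality throughout, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii): Let $P=P_0\otimes\cdots\otimes P_{T-1}\in\cP$, and fix an enumeration of $\QQ$.

\medskip
\emph{Step 1. Construction.} Put $\tS_0:=(X_0+Y_0)/2$. Given a real-valued $\cF_t$-measurable $\tS_t$ with $t<T$, we define a selector $\hat P_t$ and functions $D_{t+1},\tS_{t+1}$ on $\Omega_{t+1}$. Let
\[
I_t:=\{x_t<\tS_t<y_t\}\in\cF_t .
\]
Outside $I_t$ we stand still: $\hat P_t:=P_t$, $D_{t+1}:=1$ and $\tS_{t+1}:=\tS_t$.

For $\omega\in I_t$, the definitions of $x_t$ and $y_t$ provide rationals $a<\tS_t(\omega)<b$ such that $\omega$ lies in both $\pos\{X_{t+1}<a\}$ and $\pos\{Y_{t+1}>b\}$. Take the first such $a$ and $b$, and put
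\[
\hat P_t(\omega):=\tfrac13\left(P_t(\omega)+R^{\{X_{t+1}<a\}}(\omega)+R^{\{Y_{t+1}>b\}}(\omega)\right)\in\cP_t(\omega).
\]
By Lemma~\ref{lem:pos}, the hypotheses of Lemma~\ref{lem:one} hold for
\[
R=\hat P_t(\omega),\qquad s=\tS_t(\omega),\qquad X=X_{t+1}(\omega,\cdot),\qquad Y=Y_{t+1}(\omega,\cdot).
\]
Let $D_{t+1}(\omega,\cdot)$ and $\tS_{t+1}(\omega,\cdot)$ be the functions $D$ and $S$ in \eqref{eq:DS}.

The pair $(a,b)$ takes countably many values, each on an $\cF_t$-measurable set, so $\hat P_t$ is a selector. Formulas \eqref{eq:w} and \eqref{eq:DS} involve only Borel operations and integration against $\hat P_t$, so $D_{t+1}$ and $\tS_{t+1}$ are $\cF_{t+1}$-measurable by Lemma~\ref{lem:facts}(d). For every $\omega\in\Omega_t$ we have $D_{t+1}(\omega,\cdot)>0$ and
\begin{equation}\label{eq:mart}
E^{\hat P_t(\omega)}[D_{t+1}(\omega,\cdot)]=1,\qquad
E^{\hat P_t(\omega)}[(D_{t+1}\tS_{t+1})(\omega,\cdot)]=\tS_t(\omega).
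\end{equation}

\medskip
\emph{Step 2. The process $\tS$ stays in the spread.} Outside one polar set, \eqref{eq:step}, \eqref{eq:guar} and the conclusions of Lemma~\ref{lem:trip} hold at all dates. Fix a path outside this set. We prove by induction on $t$ that
\begin{equation}\label{eq:inv}
X_t\le\tS_t\le Y_t,\qquad
\tS_t=X_t\ \Rightarrow\ \bid_{\tau_t}=X_t,\qquad
\tS_t=Y_t\ \Rightarrow\ \ask_{\sigma_t}=Y_t .
\end{equation}

First, \eqref{eq:inv} holds whenever $\tS_t$ is a convex combination of $X_t$ and $Y_t$ with strictly positive weights. Indeed, such a combination equals an endpoint only if $X_t=Y_t$, and then Lemma~\ref{lem:trip} applies. This covers $t=0$, and it covers the step from $t$ to $t+1$ on $I_t$.

Now assume \eqref{eq:inv} at time $t$, and let the path lie outside $I_t$. Then $\tS_{t+1}=\tS_t$, and either $\tS_t\le x_t$ or $\tS_t\ge y_t$. The two cases are symmetric, so we consider the first. Since $x_t\le X_t\le\tS_t$, these three numbers are equal. In particular $\tau_t>t$, so $\tau_{t+1}=\tau_t$, and \eqref{eq:inv} gives $\bid_{\tau_{t+1}}=\tS_t$. By \eqref{eq:step} and \eqref{eq:guar},
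\[
\tS_{t+1}=x_t\le X_{t+1}\le\bid_{\tau_{t+1}}=\tS_{t+1}.
\]
Thus $\tS_{t+1}=X_{t+1}=\bid_{\tau_{t+1}}$. Lemma~\ref{lem:trip} supplies the rest of \eqref{eq:inv} at time $t+1$: we have $X_{t+1}\le Y_{t+1}$, and in case of equality $\ask_{\sigma_{t+1}}=Y_{t+1}$.

We conclude that $\bid_t\le X_t\le\tS_t\le Y_t\le\ask_t$ q.s.\ for all $t$.

\medskip
\emph{Step 3. The measure.} Let $\hat P:=\hat P_0\otimes\cdots\otimes\hat P_{T-1}\in\cP$ and $dQ:=D_1\cdots D_T\,d\hat P$. By \eqref{eq:mart}, $Q$ is a probability measure equivalent to $\hat P$. Since $\hat P_t\ge P_t/3$ for each $t$, we have $P\ll\hat P\sim Q$. By Step~2, $\tS$ is $Q$-a.s.\ positive and between the bid and ask prices. Bayes' formula and \eqref{eq:mart} give
\[
E^Q[\tS_{t+1}\mid\cF_t]=E^{\hat P}[D_{t+1}\tS_{t+1}\mid\cF_t]=\tS_t .
\]
In particular $E^Q[\tS_t]=\tS_0<\infty$. Hence $\tS$ is a $Q$-martingale, and $(Q,\tS)$ is the required CPS.

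\medskip
(ii) $\Rightarrow$ (i): Let $\phi$ be self-financing with $\phi_{T+1}\ge0$ q.s. Given $P\in\cP$, take $(Q,\tS)$ as in (ii) and put $Z:=(1,\tS)$. Then $\phi_{T+1}\ge0$ $Q$-a.s., and \eqref{eq:sf} gives $\ab{\Delta\phi_{t+1},Z_t}\le0$ $Q$-a.s. By Lemma~\ref{lem:transform}, $\ab{\phi_{T+1},Z_T}=0$ $Q$-a.s. Both components of $Z_T$ are strictly positive, so $\phi_{T+1}=0$ $Q$-a.s., and hence $P$-a.s.
\end{proof}

\begin{remark}
The proof shows that NA$(\cP)$ holds as soon as none of the $T+1$ round trips in Lemma~\ref{lem:trip} is an arbitrage.
\end{remark}

\section{The Multi-dimensional Extension}\label{sec:d}

We keep $\Omega$ and $\cP$, and consider $d$ assets. For $W\subseteq\RR^d$, let $W^*:=\{\eta:\ab{\eta,z}\ge0\text{ for all }z\in W\}$. At time $t$ the solvent positions form a closed convex cone $K_t(\omega)\supseteq\RR^d_+$, $\omega\in\Omega_t$, and we assume that $K_t^*$ has an analytic graph. Let $A_t$ be the set of sums $-(\xi_0+\dots+\xi_t)$ in which each $\xi_u$ is $\cF_u$-measurable with values in $K_u$.

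\begin{definition}
NA$^s(\cP)$ holds if, for all $t$, every $f\in A_t$ with $f\in K_t$ q.s.\ satisfies $f\in K_t\cap(-K_t)$ q.s. \emph{Efficient friction} holds if $\inte K_t^*\ne\emptyset$ q.s.\ for all $t$, or equivalently $K_t\cap(-K_t)=\{0\}$ q.s.\ for all $t$.
\end{definition}

\begin{theorem}[Bayraktar and Zhang \cite{BZ}]\label{thm:d}
The following are equivalent:
\begin{itemize}
\item[(i)] NA$^s(\cP)$ and efficient friction hold.
\item[(ii)] For every $P\in\cP$ there are a probability measure $Q$ with $P\ll Q\lll\cP$ and a $Q$-martingale $Z$ with $Z_t\in\inte K_t^*$ $Q$-a.s.\ for all $t$.
\end{itemize}
\end{theorem}

The recursion and the separation argument below follow \cite{Rok,BZ}. The simplification is to describe open cones by their rational points. This makes the forward extension explicit, and it gives $Q\in\cP$.

\subsection{Backward recursion}

By an \emph{open cone} we mean an open convex set, possibly empty, that is invariant under multiplication by positive numbers. We define random open cones $C_t$ and $W_t$ such that $\{z\in C_t\}$ and $\{z\in W_t\}$ are analytic for every $z\in\RR^d$. Let $C_T:=\RR^d$, and for all $t$ let
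\[
W_t:=C_t\cap\inte K_t^* .
\]
For $t<T$, call a finite set $F\subseteq\QQ^d$ \emph{possible} at $\omega\in\Omega_t$ if $\omega\in\pos\{z\in W_{t+1}\}$ for all $z\in F$. Writing $\cone F$ for the set of nonnegative linear combinations of $F$, put
\[
C_t(\omega):=\bigcup\{\inte\cone F:F\text{ is possible at }\omega\}.
\]
This union is directed, so it is an open cone. The set $\{z\in C_t\}$ is a countable union of finite intersections of analytic sets. So is $\{z\in\inte K_t^*\}$, because $z\in\inte K_t^*$ if and only if, for some $n$, all the points $z\pm e_i/n$ lie in $K_t^*$; here $e_1,\dots,e_d$ are the unit vectors. Thus the recursion is well defined. Every point of $W_{t+1}$ is interior to a cube whose vertices are rational points of $W_{t+1}$, so Lemma~\ref{lem:pos} gives
\begin{equation}\label{eq:WC}
W_{t+1}\subseteq C_t\qquad\text{q.s.}
\end{equation}

\begin{lemma}\label{lem:W}
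Assume NA$^s(\cP)$ and efficient friction. Then $W_t\ne\emptyset$ q.s.\ for all $t$.
\end{lemma}

\begin{proof}
The dual of an open cone is the dual of its set of rational points. Hence the graph of $C_u^*$ is $\cF_u\otimes\mathcal{B}(\RR^d)$-measurable. So is the graph of $K_u$ over the set $\{\inte K_u^*\ne\emptyset\}\in\cF_u$, where $K_u=(\inte K_u^*)^*$. The selections below are therefore justified by Lemma~\ref{lem:sel}.

For $t=T$ the claim is efficient friction. Let $t<T$ and assume the claim at all later dates. By \eqref{eq:WC}, it suffices to show that
\[
N:=\{C_t\ne\emptyset,\ \inte K_t^*\ne\emptyset,\ W_t=\emptyset\}
\]
is polar. On $N$, separate the disjoint open cones $C_t$ and $\inte K_t^*$. This gives an $\cF_t$-measurable $\eta_t\in(-K_t)\cap C_t^*$ that is nonzero on $N$ and zero elsewhere. For $u>t$, \eqref{eq:WC} and Lemma~\ref{lem:dual} give
\[
C_{u-1}^*\subseteq W_u^*=K_u+C_u^*\qquad\text{q.s.}
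\]
We can therefore select, for $u=t+1,\dots,T$ in turn, an $\cF_u$-measurable $\xi_u\in K_u$ (zero on the exceptional polar set) such that $\eta_u:=\eta_{u-1}-\xi_u\in C_u^*$ q.s. Then $\eta_u\in A_u$ for all $u\ge t$, and $\eta_T=0$ q.s.\ because $C_T^*=\{0\}$.

If $u>t$ and $\eta_u=0$ q.s., then $\eta_{u-1}\in A_{u-1}\subseteq A_u$ and $\eta_{u-1}=\xi_u\in K_u$ q.s. Our two assumptions then give $\eta_{u-1}=0$ q.s. Descending from $u=T$, we find $\eta_t=0$ q.s., so $N$ is polar.
\end{proof}

\subsection{Forward extension and proof of Theorem~\ref{thm:d}}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
(i) $\Rightarrow$ (ii): Let $P=P_0\otimes\cdots\otimes P_{T-1}\in\cP$, and enumerate $\QQ^d$ and its finite subsets. By Lemma~\ref{lem:W} we can choose $Z_0\in W_0$. Suppose that $t<T$ and that $Z_t$ is $\cF_t$-measurable with $Z_t\in W_t$ q.s. On the polar set $\{Z_t\notin C_t\}\in\cF_t$, put $Q_t:=P_t$ and $Z_{t+1}:=Z_t$.

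At any other $\omega$, let $F$ be the first set that is possible at $\omega$ and satisfies $Z_t(\omega)\in\inte\cone F$. Suppressing $\omega$, put
\[
Q_t:=\frac12P_t+\frac1{2|F|}\sum_{z\in F}R^{\{z\in W_{t+1}\}}.
\]
This defines a selector, and $Q_t(z\in W_{t+1})>0$ for all $z\in F$. Let $\zeta$ be the first rational point of $W_{t+1}$ of norm at most $1$, with $\zeta:=0$ if $W_{t+1}=\emptyset$. Since $Z_t\in\inte\cone F$, there are $\varepsilon>0$ and $c_z\ge0$ with
\[
Z_t=\varepsilon E^{Q_t}[\zeta]+\sum_{z\in F}c_zz .
\]
By Lemma~\ref{lem:sel}, applied on each of the countably many sets where $F$ is constant, we may take these coefficients $\cF_t$-measurable. Define
\[
Z_{t+1}:=\varepsilon\zeta+\sum_{z\in F}c_z\,\frac{1_{\{z\in W_{t+1}\}}}{Q_t(z\in W_{t+1})}\,z .
\]
Then $E^{Q_t}[Z_{t+1}]=Z_t$. If $W_{t+1}\ne\emptyset$, then $Z_{t+1}$ is a positive combination of points of $W_{t+1}$. Hence $Z_{t+1}\in W_{t+1}$ q.s.\ by Lemma~\ref{lem:W}.

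The measure $Q:=Q_0\otimes\cdots\otimes Q_{T-1}$ belongs to $\cP$ and dominates $P$. We have $Z_t\in\inte K_t^*\subseteq\RR^d_+$ $Q$-a.s.\ and $E^Q[Z_{t+1}\mid\cF_t]=Z_t$. Since $Z_0$ is constant, $Z$ is a $Q$-martingale.

\medskip
(ii) $\Rightarrow$ (i): Given $P\in\cP$, take $(Q,Z)$ as in (ii). Then $\inte K_t^*\neq\emptyset$ $P$-a.s., which proves efficient friction. Let $f=-(\xi_0+\dots+\xi_t)\in A_t$ lie in $K_t$ q.s. Lemma~\ref{lem:transform}, with $\Delta\phi_{u+1}=-\xi_u$, gives $\ab{f,Z_t}=0$ $Q$-a.s. Since $f\in K_t$ and $Z_t\in\inte K_t^*$, we get $f=0$ $Q$-a.s., and hence $P$-a.s.
\end{proof}

\section*{Appendix}

\begin{lemma}[{\cite[Sections 7.6 and 7.7]{BeS}}]\label{lem:facts}
Let $U$ and $V$ be Polish spaces.
\begin{itemize}
\item[(a)] Borel sets are analytic, and analytic sets are universally measurable. Countable unions, countable intersections, projections and Borel preimages of analytic sets are analytic.
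\item[(b)] If $B\subseteq U\times V$ is analytic, then so is $\{(u,R)\in U\times\mathfrak{P}(V):R(B_u)>0\}$. (Apply Proposition 7.48 to $-1_B$.)
\item[(c)] If $\Gamma\subseteq U\times V$ is analytic, there is a universally measurable map from its projection on $U$ into $V$ whose graph lies in $\Gamma$. (This is the Jankov--von Neumann theorem, Proposition 7.49.)
\item[(d)] If $R:U\to\mathfrak{P}(V)$ and $f:U\times V\to\RR$ are universally measurable, and $f$ is bounded or nonnegative, then $u\mapsto\int f(u,v)\,R(u;dv)$ is universally measurable. Integrals of such functions against a product of universally measurable kernels may be computed as iterated integrals. (Propositions 7.45 and 7.46.)
\end{itemize}
\end{lemma}

The next lemma is a form of a familiar fact about martingale transforms; compare \cite{JS}.

\begin{lemma}\label{lem:transform}
Let $Z$ be an $\RR^d$-valued $Q$-martingale and $n\le T$. Suppose that $\phi_0=0$ and that, for $t=0,\dots,n$, the vector $\phi_{t+1}$ is $\cF_t$-measurable with $\ab{\Delta\phi_{t+1},Z_t}\le0$ a.s. If $\ab{\phi_{n+1},Z_n}\ge0$ a.s., then $\ab{\phi_{n+1},Z_n}=0$ a.s.
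\end{lemma}

\begin{proof}
Put $V_t:=\ab{\phi_{t+1},Z_t}$. Then $V_t\le\ab{\phi_t,Z_t}$, and in particular $V_0\le0$. If $t\ge1$ and $V_t\ge0$, conditioning on each of the sets $\{|\phi_t|\le k\}\in\cF_{t-1}$ gives
\[
0\le E^Q[V_t\mid\cF_{t-1}]\le\ab{\phi_t,Z_{t-1}}=V_{t-1}.
\]
By backward induction, $0\le E^Q[V_n]\le\dots\le E^Q[V_0]\le0$.
\end{proof}

The last two lemmas are used only in Section~\ref{sec:d}. The first of them applies to $\cF_t$ because this $\sigma$-algebra is closed under the Souslin operation.

\begin{lemma}[{\cite[Theorem 5.5.7]{Sri}}]\label{lem:sel}
If $\Gamma\in\cF_t\otimes\mathcal{B}(\RR^k)$, then the projection of $\Gamma$ on $\Omega_t$ belongs to $\cF_t$, and there is an $\cF_t$-measurable map from this projection into $\RR^k$ whose graph lies in $\Gamma$.
\end{lemma}

\begin{lemma}[{\cite[Corollary 16.4.2]{Roc}}]\label{lem:dual}
If $C$ and $C'$ are open cones in $\RR^d$ with $C\cap C'\ne\emptyset$, then $(C\cap C')^*=C^*+(C')^*$.
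\end{lemma}

\begin{thebibliography}{99}\small

\bibitem{BB} E. Bayraktar and M. Burzoni, \emph{On the quasi-sure superhedging duality with frictions}, Finance Stoch. \textbf{24} (2020), 249--275.

\bibitem{BZ} E. Bayraktar and Y. Zhang, \emph{Fundamental theorem of asset pricing under transaction costs and model uncertainty}, Math. Oper. Res. \textbf{41} (2016), 1039--1054; arXiv:1309.1420.

\bibitem{BeS} D. P. Bertsekas and S. E. Shreve, \emph{Stochastic Optimal Control: The Discrete-Time Case}, Academic Press, 1978.

\bibitem{BC} R. Blanchard and L. Carassus, \emph{No-arbitrage with multiple-priors in discrete time}, Stochastic Process. Appl. \textbf{130} (2020), 6657--6688.

\bibitem{BDT} B. Bouchard, S. Deng and X. Tan, \emph{Superreplication with proportional transaction cost under model uncertainty}, Math. Finance \textbf{29} (2019), 837--860.

\bibitem{BN15} B. Bouchard and M. Nutz, \emph{Arbitrage and duality in nondominated discrete-time models}, Ann. Appl. Probab. \textbf{25} (2015), 823--859.

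\bibitem{BN16} B. Bouchard and M. Nutz, \emph{Consistent price systems under model uncertainty}, Finance Stoch. \textbf{20} (2016), 83--98.

\bibitem{BS} M. Burzoni and M. \v{S}iki\'c, \emph{Robust martingale selection problem and its connections to the no-arbitrage theory}, Math. Finance \textbf{30} (2020), 260--286.

\bibitem{DMW} R. C. Dalang, A. Morton and W. Willinger, \emph{Equivalent martingale measures and no-arbitrage in stochastic securities market models}, Stochastics Stochastics Rep. \textbf{29} (1990), 185--201.

\bibitem{Gri} P. G. Grigoriev, \emph{On low dimensional case in the fundamental asset pricing theorem with transaction costs}, Statist. Decisions \textbf{23} (2005), 33--48.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Local martingales and the fundamental asset pricing theorems in the discrete-time case}, Finance Stoch. \textbf{2} (1998), 259--273.

\bibitem{KRS} Yu. Kabanov, M. R\'asonyi and Ch. Stricker, \emph{No-arbitrage criteria for financial markets with efficient friction}, Finance Stoch. \textbf{6} (2002), 371--382.

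\bibitem{KS} Yu. Kabanov and Ch. Stricker, \emph{The Harrison--Pliska arbitrage pricing theorem under transaction costs}, J. Math. Econom. \textbf{35} (2001), 185--196.

\bibitem{Kuh} C. K\"uhn, \emph{The fundamental theorem of asset pricing with and without transaction costs}, arXiv:2307.00571.

\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Rok} D. B. Rokhlin, \emph{Constructive no-arbitrage criterion under transaction costs in the case of finite discrete time}, Theory Probab. Appl. \textbf{52} (2008), 93--107.

\bibitem{SS} J. Sass and M. Smaga, \emph{FTAP in finite discrete time with transaction costs by utility maximization}, Finance Stoch. \textbf{18} (2014), 805--823.

\bibitem{Sch} W. Schachermayer, \emph{The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time}, Math. Finance \textbf{14} (2004), 19--48.

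\bibitem{Sri} S. M. Srivastava, \emph{A Course on Borel Sets}, Springer, 1998.

\bibitem{Zha} W. Zhang, \emph{Consistent price systems and superhedging under model uncertainty with transaction costs and short-sale constraints}, arXiv:2608.21873.

\end{thebibliography}

\end{document}
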